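# A short proof that $\overline M_{0,n}$ is not a Mori dream space for $n\ge 7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Label seven points of $\mathbb P^1$ by the points of the Fano plane. The seven lines of that plane give a $7\times7$ matrix of linear relations, and transposing this matrix is a birational involution of $\overline M_{0,7}$. Composed with a relabelling of the points, it acts by a nontrivial unipotent map on a linear section of the effective cone. Hence that cone is not polyhedral. The proof is the same in every characteristic.

## 1. Introduction

Hu and Keel [HK] asked whether $\overline M_{0,n}$ is a Mori dream space. It is for $n\le 6$. The following negative results are known.

* Castravet and Tevelev [CT15] proved that it is not for $n\ge134$ in characteristic $0$. They reduce the question to a theorem of Goto, Nishida and Watanabe [GNW] on blown-up weighted projective planes.
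* The same reduction, with other toric surfaces, gave $n\ge13$ (González–Karu [GK]) and $n\ge 10$ (Hausen–Keicher–Laface [HKL]). Castravet, Laface, Tevelev and Ugaglia [CLTU] used it to show that the pseudoeffective cone is not polyhedral for $n\ge10$, in every characteristic.
* Mullane [M] obtained non-polyhedrality for $n\ge8$ over $\mathbb C$, using residue maps and multi-scale differentials.
* Braun [B] settled $n=7$. He identifies a triple cover of $\overline M_{0,7}$ birationally with the variety of lines on a cubic fourfold, and then with the Hilbert square of Vinberg's K3 surface. An elliptic fibration on that surface yields infinitely many extremal divisors. With adaptations, his construction works in every characteristic.

We give a short, elementary proof of the optimal statement, which contains the theorem of Castravet and Tevelev.

**Theorem.** *Let $k$ be an algebraically closed field of any characteristic, and let $n\ge7$. The pseudoeffective cone $\overline{\rm Eff}(\overline M_{0,n})$ is not polyhedral. In particular, $\overline M_{0,n}$ is not a Mori dream space.*

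**What is new.** The statement is Braun's. The new contribution is the proof, which rests on an explicit involution $\tau$ of $\overline M_{0,7}$. It consists of one determinant and one incidence count in the Fano plane. It uses none of the results listed above, and it needs no auxiliary surface, covering, small modification or reduction modulo $p$. Its inputs are the standard description of the boundary of $\overline M_{0,7}$ and general facts about divisors.

**Credits.** Combining a Cremona involution with permutations is Nagata's method for blow-ups of the plane [N]. He and Yang [HY] used a birational map of infinite order to treat the blow-up of $\overline M_{0,7}$ at a very general point. Matrices of three-term relations appear in the work of Castravet and Tevelev on hypertrees [CT13]. The divisors $V_p$ below are pull-backs of Keel–Vermeire divisors [V]. Braun's link with a K3 surface suggested looking for extra birational symmetries of $\overline M_{0,7}$.

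## 2. Standard facts about the boundary

Let $X=\overline M_{0,7}$, with marked points labelled by $\mathbb Z/7$. We recall some facts from [Kn, Ke]. The variety $X$ is smooth and projective, and numerical and linear equivalence agree on it. Its boundary consists of the prime divisors $\delta_I=\delta_{I^c}$ with $|I|\in\{2,3\}$.

The usual chart along $\delta_I$ is as follows. Move three marked points outside $I$ to $0,1,\infty$, and write $y_a$ for the positions of the six finite points. If $I=\{a,b\}$, substitute $y_b=y_a+t$. If $I=\{a,b,c\}$, substitute also $y_c=y_a+tz$, with $z\neq0,1$. In the new coordinates, the locus where $y_r\ne y_s$ for all pairs $\{r,s\}\not\subset I$ is an open subset of $X$. It meets only one boundary divisor, namely $\delta_I$, which has equation $t=0$.

We compute with polynomials in $x_0,\dots,x_6$ and write $[ij]=x_i-x_j$. The field $k(X)$ is the subfield of $\mathrm{PGL}_2$-invariants of $k(x)=k(x_0,\dots,x_6)$. It contains every rational expression in the brackets $[ij]$ that is homogeneous of degree $0$ in each label. For each prime divisor $D\subset X$, the valuation $\operatorname{ord}_D$ extends to a valuation $\nu_D$ of $k(x)$:

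* If $D$ meets $M_{0,7}$, then $\nu_D$ is the order of vanishing along the preimage of $D$ in $\mathbb A^7$.
* If $D=\delta_I$ with $|I|\in\{2,3\}$, then by the chart we may take $\nu_D=\nu_I$, the multiplicity along the diagonal $\Delta_I=\{x_i=x_j\text{ for all }i,j\in I\}$.

A dominant rational map $f:X\dashrightarrow X$ is defined outside codimension $2$. It therefore gives a pull-back homomorphism $f^*$ on divisors, which preserves effectivity and linear equivalence.

**Lemma 1.** *Let such a map $f$ be given by seven pairwise independent vectors $w_a\in k(x)^2$. Let $D$ be a prime divisor and $J$ a set of labels such that, for all $a\ne b$,*
$$\nu_D\big(\det(w_a,w_b)\big)=\chi_J(a,b):=\begin{cases}1&\text{if }a,b\in J,\\0&\text{otherwise.}\end{cases}$$
*If $2\le|J|\le5$, then $D$ occurs with coefficient $1$ in $f^*\delta_J$, and it occurs in the pull-back of no other boundary divisor. Otherwise $D$ occurs in the pull-back of no boundary divisor.*

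*Proof.* We have $\chi_J(a,b)-\chi_{J^c}(a,b)=c_a+c_b$, where $c_a=\frac12$ for $a\in J$ and $c_a=-\frac12$ otherwise. So $\chi_J$ and $\chi_{J^c}$ assign the same order to any monomial in the determinants that has degree $0$ in each label.

Let $I$ be the smaller of $J$ and $J^c$. Move three of the points $w_a$ with $a\notin I$ to $0,1,\infty$. The differences $y_a-y_b$ are such monomials, and we get $\operatorname{ord}_D(y_a-y_b)=\chi_I(a,b)$. If $|I|\le1$, then $f$ sends the generic point of $D$ into $M_{0,7}$. Otherwise $f$ sends it into the chart along $\delta_I$, and $\operatorname{ord}_D t=1$. ∎

## 3. The involution

The seven triples
$$L_a=\{1,2,4\}-a\qquad(a\in\mathbb Z/7)$$
are the *lines* of a Fano plane on $\mathbb Z/7$. Thus two points lie on exactly one line, and two lines meet in exactly one point. The labelling is symmetric:
$$p\in L_a\iff a\in L_p. \tag{1}$$
We call the other $28$ triples *triangles*.

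Represent a point of $M_{0,7}$ by pairwise independent vectors $v_0,\dots,v_6$ in $k^2$. For each $a$, the three vectors labelled by $L_a$ satisfy a linear relation, unique up to scale. Write these relations as
$$\sum_p M_{ap}v_p=0,\qquad M_{ap}\neq0\iff p\in L_a.$$
The point of $M_{0,7}$ determines the $7\times 7$ matrix $M$ up to rescaling its rows and columns. Clearly $\operatorname{rank}M\le5$.

For the generic configuration we take $v_i=(x_i,1)$. The relation for a line $\{i,j,l\}$ is then, up to sign,
$$[jl]\,v_i+[li]\,v_j+[ij]\,v_l=0.$$

For each point $p$, choose a line $\{i,j,l\}$ not through $p$. Let $\{p,i,i'\}$, $\{p,j,j'\}$, $\{p,l,l'\}$ be the lines through $p$, and put
$$F_p=[ij'][jl'][li']+[i'j][j'l][l'i]. \tag{2}$$

**Lemma 2.** *The generic matrix $M$ has rank $5$. Its left kernel has a basis, written as the rows of a $2\times7$ matrix with columns $w_0,\dots,w_6$, such that*
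$$\det(w_a,w_b)=\pm M_{cp}F_p \tag{3}$$
*whenever $L_a,L_b,L_c$ are the three lines through a point $p$.*

*Proof.* The lines not through $p$ are $\{i,j,l\}$, $\{i,j',l'\}$, $\{i',j,l'\}$ and $\{i',j',l\}$. Delete rows $a,b$ and columns $i,j$ from $M$. Column $p$ now has the single nonzero entry $M_{cp}$. The row of $\{i,j,l\}$ has the single nonzero entry $\pm[ij]$, in column $l$. So this $5\times5$ minor equals
$$\pm M_{cp}\,[ij]\,\det\begin{pmatrix}0&[l'i]&[ij']\\ [jl']&0&[i'j]\\ [j'l]&[li']&0\end{pmatrix}=\pm M_{cp}\,[ij]\,F_p\ne0 .$$

Hence $M$ has rank $5$, and it is the product of a $7\times5$ matrix and a $5\times7$ matrix. Up to signs, the maximal minors of these two factors are proportional to the complementary Plücker coordinates of the left and right kernels of $M$, respectively. So the same minor equals $\pm\lambda\det(w_a,w_b)\,[ij]$, with $\lambda\neq 0$ independent of $a,b,i,j$. Rescale one basis vector to make $\lambda=1$. ∎

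By (3), the $w_a$ are pairwise independent. Rescaling the rows and columns of $M$, or changing the basis of its left kernel, does not change the point of $M_{0,7}$ that they define. We obtain a rational map
$$\tau:X\dashrightarrow X,\qquad (v_p)\mapsto(w_a).$$
By (1), column $p$ of $M$ is the relation among the three vectors $w_a$ with $a\in L_p$. So the matrix attached to $(w_a)$ is the transpose of $M$, whose left kernel gives back $(v_p)$. Therefore **$\tau$ is a birational involution**.

## 4. The action of $\tau$ on divisors

Call a triple *$p$-transversal* if it contains one element of each of the pairs $\{i,i'\}$, $\{j,j'\}$, $\{l,l'\}$. Equivalently, $p$ lies on no line that contains two points of the triple.

**Lemma 3.** *Let $|I|\in\{2,3\}$. Then $\nu_I(F_p)=1$ if $I$ is a $p$-transversal triple, and $\nu_I(F_p)=0$ otherwise. The seven polynomials $F_p$ are irreducible and pairwise non-proportional.*

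*Proof.* Put $s_r=x_r+x_{r'}$ and $q_r=x_rx_{r'}$. Expanding (2) gives
$$F_p=q_i(s_l-s_j)+q_j(s_i-s_l)+q_l(s_j-s_i).$$
So $F_p$ is unchanged by each swap $r\leftrightarrow r'$. It involves every variable except $x_p$, which shows that the $F_p$ are pairwise non-proportional.

If $I$ is $p$-transversal, the swaps let us assume $I=\{i,j',l\}$. Then $\Delta_I$ is cut out by the independent linear forms $[ij']$ and $[j'l]$. Their cofactors in (2) do not vanish identically on $\Delta_I$, so $\nu_I(F_p)=1$.

Otherwise $I\setminus\{p\}$ lies in a triple $S\not\ni p$ that contains one of the three pairs. The six brackets in (2) are the sides of the hexagon $i,j',l,i',j,l'$, and each pair consists of opposite vertices. So $S$ contains exactly one side, and exactly one of the two terms of (2) vanishes on $\Delta_S$. Since $F_p$ does not involve $x_p$, it follows that $\nu_I(F_p)=0$.

In particular, no bracket divides $F_p$. As $F_p$ has degree $1$ in $x_i$, any factorization into two factors has one that is free of $x_i$. That factor divides $F_p|_{x_i=x_{j'}}=[i'j][j'l][l'j']$, so it is constant. ∎

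The function $F_p/([ij'][jl'][li'])$ lies in $k(X)$. Hence $F_p=0$ is the preimage of a prime divisor $V_p\subset X$ that meets $M_{0,7}$, and the seven $V_p$ are distinct.

The symmetry (1) gives an involution $I\mapsto I^*$ on pairs and on triangles:

* For a pair $I$, write $L_c=I\cup\{p\}$ and put $I^*=L_p\setminus\{c\}$.
* For a triangle $I$, put $I^*=\{a: L_a\text{ is a side of }I\}$.

**Proposition 4.** *We have $\tau^*\delta_{I^*}=\delta_I$ for every pair or triangle $I$, and $\tau^*\delta_{L_p}=V_p$ for every $p$.*

*Proof.* By Lemma 1, it suffices to check that $\nu_D(\det(w_a,w_b))=\chi_J(a,b)$, with $J$ as in this table.

| prime divisor $D$ | $J$ |
|---|---|
| $\delta_I$, with $I$ a pair | $I^*$ |
| $\delta_I$, with $I$ a triangle | the complement of $I^*$ |
| $\delta_{L_d}$ | the complement of $\{d\}$ |
| $V_p$ | $L_p$ |
| any other | $\varnothing$ |

We use (3), in which $M_{cp}$ is, up to sign, the bracket of the pair $L_c\setminus\{p\}$. The first row and the last two rows are immediate from Lemma 3.

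The other two rows together say the following. *For a triple $I$, the order $\nu_I(M_{cp}F_p)$ is $1$ if each of $L_a,L_b$ contains at most one point of $I$, and is $0$ otherwise.*

To see this, recall that $L_a,L_b,L_c$ split the six points other than $p$ into three pairs. Suppose that $L_a$ or $L_b$ contains at least two points of $I$. Then $I$ is not $p$-transversal and does not contain $L_c\setminus\{p\}$, so the order is $0$. Suppose instead that each contains at most one. Then exactly one of the following holds: $I$ contains $L_c\setminus\{p\}$, or $I$ is $p$-transversal. So the order is $1$. ∎

## 5. Proof of the Theorem

Split the boundary of $X$ into four reduced divisors:

* $B$ is the sum of the $\delta_I$ over the $21$ pairs;
* $P$ is the sum over the $7$ lines, which are the translates of $\{1,2,4\}$;
* $N$ is the sum over the $7$ translates of the triangle $\{3,5,6\}=-\{1,2,4\}$;
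* $R$ is the sum over the remaining $21$ triangles.

The sides of $\{3,5,6\}$ are $L_3=\{5,6,1\}$, $L_5=\{3,4,6\}$ and $L_6=\{2,3,5\}$. So $\{3,5,6\}^*=\{3,5,6\}$. Since $(I+t)^*=I^*-t$, the involution $*$ permutes the translates of this triangle. Proposition 4 therefore gives
$$\tau^*B=B,\qquad\tau^*N=N,\qquad\tau^*R=R,\qquad\tau^*P=\sum_pV_p .$$

To find the class of $\sum V_p$, consider
$$u=\prod_pF_p\Big/\prod_{i<j}[ij].$$
The numerator and denominator both have degree $6$ in each label, so $u\in k(X)$. The denominator has multiplicity $1$ along $\Delta_I$ for a pair $I$, and $3$ for a triple. A line is $p$-transversal for the four points $p$ off it. A triangle is $p$-transversal for the one point $p$ off its sides. By Lemma 3,
$$\operatorname{div}u=\sum_pV_p-B+(4-3)P+(1-3)(N+R).$$
Put $C=B+2R$. Then
$$\tau^*P\sim 2N-P+C. \tag{4}$$

Let $W\subset\operatorname{Pic}(X)_{\mathbb R}$ be the span of $B,P,N,R$, and let $\mathcal E=W\cap\overline{\rm Eff}(X)$. The cone $\mathcal E$ spans $W$. It contains no line, because the pseudoeffective cone of a projective variety contains none.

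By (4), $\tau^*$ acts on $W$ as an involution. So does $\sigma^*$, where $\sigma\in\operatorname{Aut}X$ is the relabelling $i\mapsto-i$: it swaps $P$ and $N$, and it fixes $B$ and $R$. Both involutions map $\mathcal E$ into itself, hence onto itself. Thus $g=\tau^*\sigma^*$ satisfies $g(\mathcal E)=\mathcal E$. It fixes $B$ and $R$, and in $W$ we have
$$gP=P+(N-P),\qquad g(N-P)=(N-P)+C .$$
So $g$ is unipotent on $W$, and
$$g^mP=P+m(N-P)+\binom m2C. \tag{5}$$
The class of $C$ is nonzero, since $C$ is a nonzero effective divisor. Hence $g$ has infinite order on $W$.

Suppose that $\overline{\rm Eff}(X)$ is polyhedral. Then $\mathcal E$ has finitely many extremal rays, and they span $W$. Some power $g^m$ with $m\ge1$ preserves each of these rays, so it is diagonalizable. Being unipotent, it is the identity. This contradiction shows that $\overline{\rm Eff}(\overline M_{0,7})$ is not polyhedral.

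For $n>7$, let $\pi:\overline M_{0,n}\to X$ be a forgetful map, and let $H$ be very ample on $\overline M_{0,n}$. The linear map $E\mapsto\pi_*(E\cdot H^{n-7})$ sends effective divisor classes to effective classes. It sends $\pi^*D$ to $dD$, where $d>0$ is the degree of a general fibre. So it maps $\overline{\rm Eff}(\overline M_{0,n})$ onto $\overline{\rm Eff}(X)$, and the former cone is not polyhedral either.

Finally, a Mori dream space has a finitely generated Cox ring [HK, Prop. 2.9]. Its effective cone is then generated by the degrees of finitely many homogeneous generators, so it is closed and polyhedral. Hence $\overline M_{0,n}$ is not a Mori dream space for $n\geq 7$. ∎

## 6. A complement

This section is not needed for the Theorem. It shows that $\tau$ also produces infinitely many rigid prime divisors, whose existence was first proved in [B]. An effective divisor $D$ is *rigid* if $h^0(rD)=1$ for all $r\ge1$.

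**Proposition 5.** *The map $\tau$ is an isomorphism in codimension one. Each divisor $(\tau^*\sigma^*)^mP$, $m\ge0$, is a sum of seven rigid prime divisors, and infinitely many prime divisors arise in this way.*

*Proof.* A rational function on $X$ with poles only along $P$ pulls back to a function on $\mathbb A^7$ with no poles in codimension one. This is a scale-invariant polynomial, hence a constant. So $P$ is rigid. The effective divisor $\tau^*\tau^*P$ is linearly equivalent to $P$ by (4), so it equals $P$.

Thus the endomorphism $e=\tau^*\tau^*-1$ of the free abelian group $\operatorname{Div}X$ kills $P$. It also kills principal divisors and, by Proposition 4, the $49$ boundary divisors outside $P$.

Let $L,L'$ be two lines meeting at $d$. Choose a line $\{a,b,c\}$ not through $d$, with $c\in L$ and $b\in L'$. The divisor of the cross-ratio $[ab][cd]/([ac][bd])$ is $\delta_L-\delta_{L'}$ plus a combination of those $49$ divisors. Hence $e(\delta_L)$ does not depend on $L$, and $7e(\delta_L)=e(P)=0$. Since $M_{0,7}$ is open in $\mathbb A^4$, boundary and principal divisors generate $\operatorname{Div}X$. So $e=0$.

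It follows that $\tau^*$ is an automorphism of the monoid of effective divisors, so it permutes the prime divisors. Then $\operatorname{ord}_{\tau^*D}(f\circ\tau)=\operatorname{ord}_Df$ for every prime divisor $D$ and every $f\in k(X)^*$. This says that $\tau$ is an isomorphism in codimension one. In particular, $(\tau^*\sigma^*)^mP$ is, like $P$, a sum of seven rigid prime divisors. By (5), these sums have infinitely many different classes. ∎
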